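\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\WAP}{{\rm WAP}(M_*)}
\newcommand{\WB}{{\rm WAP}_{{\rm Bessel},\pi_u}(M_*)}
\newcommand{\SC}{{\rm SC}}
\newcommand{\id}{{\rm id}}
\newcommand{\vt}{\mathbin{\overline\otimes}}

\begin{document}

\title[Bessel elements as multipliers]{Bessel elements as multipliers of weakly almost periodic functionals over Hopf-von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faal, Khosravi and Ebrahimi Vishki proved that, for a Hopf-von Neumann algebra $(M,\Gamma)$, the space $\WB$ is the greatest $C^*$-subalgebra of $\WAP$ on which the separately continuous lift $\Gamma_u$ of $\Gamma$ is multiplicative. We give a short, self-contained proof. The column Bessel condition on $x$ turns out to say exactly that $\WAP x\subseteq\WAP$ and $\Gamma_u(yx)=\Gamma_u(y)\Gamma_u(x)$ for all $y\in\WAP$, so closure under products reduces to the associative law. The proof also shows that $\WAP$ is a bimodule over $\WB$. Finally, we extend the equality of these two spaces from commutative to subhomogeneous $M$.
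\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\Gamma)$ be a Hopf-von Neumann algebra. An element of $M$ is weakly almost periodic when its translates by the unit ball of $M_*$ form a relatively weakly compact set. Such elements make up a closed operator system $\WAP$, and one would like to know which products remain in it. All of them do when $M$ is commutative \cite{Dawe} or subhomogeneous \cite{Run}.

For general $M$, Faal, Khosravi and Ebrahimi Vishki \cite{FKV} single out a subspace $\WB$ by requiring certain series of slices, indexed by Bessel families, to converge in norm. Their main theorem \cite[Theorems 3.5 and 3.7]{FKV} involves the lift $\Gamma_u:\WAP\to M^{**}\vt M^{**}$ of Daws \cite{Danon}. It states that $\WB$ is a unital $C^*$-algebra on which $\Gamma_u$ is multiplicative, and that it consists of those $x\in\WAP$ for which $x^*x,xx^*\in\WAP$ and
\[
\Gamma_u(x^*x)=\Gamma_u(x)^*\Gamma_u(x),\qquad
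\Gamma_u(xx^*)=\Gamma_u(x)\Gamma_u(x)^*.
\]
It is therefore the greatest $C^*$-subalgebra of $\WAP$ on which $\Gamma_u$ is multiplicative.

We know of two earlier routes to this theorem. The proof in \cite{FKV} verifies the Bessel conditions for a product by factoring its rows and columns of slices through doubly infinite matrices. It verifies them for a norm limit by comparing Bessel families with the row and column operator spaces over $M^*$, and it then proves the criterion above as a second theorem. The other route starts from \cite[Theorems 3.1 and 3.4]{Danon}, where Daws, following a suggestion of Ozawa, identifies the greatest $C^*$-algebra of separately continuous tensors by means of the multiplier algebras of $K(H)\otimes M$ and $M\otimes K(H)$. One must then translate the Bessel conditions into membership of these multiplier algebras \cite[Proposition 3.9]{FKV}.

Our proof needs none of these factorizations or identifications, because it never checks a Bessel condition for a sum, a product or a limit. We multiply a Bessel element $x$ by an \emph{arbitrary} $y\in\WAP$, and ask only that the slices of $\Gamma_u(y)\Gamma_u(x)$ lie in $M$. This takes one Cauchy--Schwarz estimate, and it gives
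\[
yx\in\WAP,\qquad \Gamma_u(yx)=\Gamma_u(y)\Gamma_u(x)\qquad(y\in\WAP).
\]
The elements $x$ with this property form a closed algebra for formal reasons, and the single case $y=x^*$ gives back the column Bessel condition by Dini's theorem. Thus one cycle of implications yields the algebra property, the criterion and maximality together. It also shows that $\WAP$ is a bimodule over $\WB$.

The contribution of this note is that characterization and its use; the tools are known. The lift and Lemma~\ref{lift} are due to Daws \cite[Lemma 3.5 and Proposition 3.7]{Danon}. The expansion of a slice of a product and the use of Dini's theorem occur in both \cite{Danon} and \cite{FKV}, and earlier in \cite[Lemmas A.3--A.5]{KV}. We prove all of these again. The principle that an identity for $x^*x$ controls every product $yx$ is familiar from Choi's multiplicative domains \cite{Choi}; compare also the treatment of one-sided multipliers in \cite[Section 4]{AP}. A bimodule theorem over a smaller algebra, for injective $M$, was obtained by Runde \cite{Run}.

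Section 2 fixes notation and constructs the lift. Section 3 proves the main theorem. Section 4 shows that $\WB=\WAP$ for subhomogeneous $M$, which includes the commutative case \cite[Theorem 4.2]{FKV}. The separate results on locally compact quantum groups in \cite[Sections 5 and 6]{FKV} are not treated here.

\section{Preliminaries}

\subsection{Hopf-von Neumann algebras and weak almost periodicity}

Throughout, $M$ is a von Neumann algebra and $\Gamma:M\to M\vt M$ is a co-associative normal unital $*$-homomorphism. For $x\in M$, the maps $L_x,R_x:M_*\to M$ are given by
\[
L_x(\omega)=(\omega\otimes\id)\Gamma(x),\qquad
R_x(\omega)=(\id\otimes\omega)\Gamma(x),
\]
and $\WAP$ is the set of $x$ for which $L_x$ is weakly compact. It is a closed subspace of $M$, since $x\mapsto L_x$ is linear and contractive.

We have $R_x=L_x^*|_{M_*}$ and $L_x=R_x^*|_{M_*}$. Hence, for $x\in\WAP$, Gantmacher's theorem shows that $R_x$ is weakly compact too, and that $L_x^{**}$ and $R_x^{**}$ are weak$^*$-to-weak continuous maps from $M^*$ into $M$. Moreover $R_x^{**}=L_x^*$, because the elements $R_x^{**}(\nu)$ and $L_x^*(\nu)$ of $M$ both take the value $\nu(L_x(\omega))$ at $\omega\in M_*$.

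\subsection{The universal representation and the lifted co-multiplication}

Let $H$ be the space of the universal representation $\pi_u$ of $M$. We suppress $\pi_u$ and write $M\subseteq M^{**}\subseteq B(H)$. Every element of $M^*$ has the form $\omega_{\zeta,\eta}=\langle\,\cdot\,\zeta,\eta\rangle$ with $\zeta,\eta\in H$. The adjoint $q:M^{**}\to M$ of the inclusion $M_*\subseteq M^*$ is a normal unital $*$-homomorphism; see \cite[Chapter III]{Tak} for these facts. So
\[
\Theta=q\vt q:M^{**}\vt M^{**}\longrightarrow M\vt M
\]
is a unital $*$-homomorphism, and $\langle\Theta(Z),\omega\otimes\tau\rangle=\langle Z,\omega\otimes\tau\rangle$ for $\omega,\tau\in M_*$. As in \cite{Danon}, the separately continuous tensors form the self-adjoint subspace
\[
\SC=\{Z\in M^{**}\vt M^{**}:(\mu\otimes\id)(Z),\ (\id\otimes\mu)(Z)\in M\text{ for all }\mu\in M^*\}.
\]

For any von Neumann algebra $N$, slicing on the first leg identifies $N\vt N$ isometrically with the space of completely bounded maps $N_*\to N$ \cite[Corollary 7.1.5 and Theorem 7.2.4]{ER}. Taking biadjoints preserves the completely bounded norm. For $x\in\WAP$, we may therefore define $\Gamma_u(x)\in M^{**}\vt M^{**}$ to be the tensor corresponding to $L_x^{**}$. Since $\nu(L_x^{**}(\mu))=\mu(L_x^*(\nu))$, its slices are
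\begin{equation}\label{slices}
(\mu\otimes\id)\Gamma_u(x)=L_x^{**}(\mu),\qquad
(\id\otimes\nu)\Gamma_u(x)=R_x^{**}(\nu)\qquad(\mu,\nu\in M^*).
\end{equation}
Thus $\Gamma_u:\WAP\to\SC$ is a linear contraction, and $\Theta(\Gamma_u(x))=\Gamma(x)$.

\begin{lemma}[Daws]\label{lift}
If $z\in M$ and $Z\in\SC$ satisfy $\Theta(Z)=\Gamma(z)$, then $z\in\WAP$ and $\Gamma_u(z)=Z$.
\end{lemma}

\begin{proof}
Define $T:M^*\to M$ by $T(\mu)=(\mu\otimes\id)(Z)$. For $\nu\in M^*$ we have $\nu(T(\mu))=\mu((\id\otimes\nu)(Z))$ with $(\id\otimes\nu)(Z)\in M$. So $T$ is weak$^*$-to-weak continuous, and hence weakly compact. The equality $\Theta(Z)=\Gamma(z)$ says that $T|_{M_*}=L_z$. Therefore $L_z$ is weakly compact, and $L_z^{**}=T$ by weak$^*$ density of $M_*$ in $M^*$.
\end{proof}

Let $x,y\in\WAP$. Taking $Z=1$ and $Z=\Gamma_u(x)^*$, we see that $1,x^*\in\WAP$, with $\Gamma_u(1)=1$ and $\Gamma_u(x^*)=\Gamma_u(x)^*$. Since $\Theta(\Gamma_u(y)\Gamma_u(x))=\Gamma(yx)$, the lemma also gives
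\begin{equation}\label{product}
\Gamma_u(y)\Gamma_u(x)\in\SC\ \Longrightarrow\
yx\in\WAP\text{ and }\Gamma_u(yx)=\Gamma_u(y)\Gamma_u(x).
\end{equation}

\section{Bessel families and multipliers of weakly almost periodic functionals}

A sum over a set $I$ means the limit of the net of partial sums over finite sets $F\subseteq I$. A family $(\eta_i)_{i\in I}$ in $H$ is \emph{Bessel} if, for some constant $c$,
\[
\sum_{i\in I}|\langle\xi,\eta_i\rangle|^2\leq c\|\xi\|^2\qquad(\xi\in H).
\]
It is a \emph{Parseval frame} if equality always holds with $c=1$.

\begin{definition}[{\cite[Definition 3.4]{FKV}}]\label{def}
An element $x\in\WAP$ satisfies the \emph{column condition} if
\[
\sum_{i\in I}T(\omega_{\zeta,\eta_i})^*\,T(\omega_{\zeta,\eta_i})
\]
converges in norm for $T=L_x^{**}$ and $T=R_x^{**}$, every $\zeta\in H$ and every Bessel family $(\eta_i)_{i\in I}$. It satisfies the \emph{row condition} if the same is true of
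\[
\sum_{i\in I}T(\omega_{\eta_i,\zeta})\,T(\omega_{\eta_i,\zeta})^*.
\]
The set of elements satisfying both conditions is $\WB$.
\end{definition}

In \cite{FKV} the convergence of these series is written as $[T(\omega_{\zeta,\eta_i})]\in K_{I,1}(M)$ and $[T(\omega_{\eta_i,\zeta})]\in K_{1,I}(M)$.

We treat the two legs of $H\otimes H$ at once. Having chosen a leg, let $v_\zeta:H\to H\otimes H$ insert $\zeta$ in it, so that $v_\zeta\xi=\zeta\otimes\xi$ for the first leg and $v_\zeta\xi=\xi\otimes\zeta$ for the second. The slice of $X\in M^{**}\vt M^{**}$ by $\omega_{\zeta,\eta}$ on that leg is
\[
X_{\zeta,\eta}=v_\eta^*Xv_\zeta .
\]
Thus $X\in\SC$ means that every $X_{\zeta,\eta}$, on either leg, lies in $M$. For $X=\Gamma_u(x)$ these slices are the elements $T(\omega_{\zeta,\eta})$ of Definition~\ref{def}, by \eqref{slices}. As $(X^*)_{\zeta,\eta}=(X_{\eta,\zeta})^*$, the row condition for $x$ is the column condition for $x^*$.

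If $(e_i)$ is a Parseval frame, the operators $\sum_{i\in F}\langle\,\cdot\,,e_i\rangle e_i$ increase strongly to $1$. So do their amplifications $Q_F=\sum_{i\in F}v_{e_i}v_{e_i}^*$. Hence, for $X,Y\in M^{**}\vt M^{**}$,
\begin{equation}\label{parseval}
\sum_{i\in F}Y_{e_i,\eta}X_{\zeta,e_i}=v_\eta^*YQ_FXv_\zeta\longrightarrow(YX)_{\zeta,\eta}\quad\text{strongly}.
\end{equation}

\begin{proposition}\label{key}
For $x\in\WAP$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $x$ satisfies the column condition;
\item $yx\in\WAP$ and $\Gamma_u(yx)=\Gamma_u(y)\Gamma_u(x)$ for every $y\in\WAP$;
\item $x^*x\in\WAP$ and $\Gamma_u(x^*x)=\Gamma_u(x)^*\Gamma_u(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $X=\Gamma_u(x)$. Fix either leg, and let $\zeta,\eta\in H$.

(i)$\Rightarrow$(ii). Put $Y=\Gamma_u(y)$ and let $(e_i)$ be an orthonormal basis of $H$. Each $Q_F$ is then a projection, so
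\[
\Bigl\|\sum_{i\in F}Y_{e_i,\eta}X_{\zeta,e_i}\Bigr\|
\leq\|\eta\|\,\|Y\|\,\|Q_FXv_\zeta\|
=\|\eta\|\,\|Y\|\,\Bigl\|\sum_{i\in F}(X_{\zeta,e_i})^*X_{\zeta,e_i}\Bigr\|^{1/2}.
\]
By (i) and the Cauchy criterion, the series in \eqref{parseval} converges in norm. Its terms lie in $M$, and hence so does its sum $(YX)_{\zeta,\eta}$. Thus $YX\in\SC$, and \eqref{product} gives (ii).

(ii)$\Rightarrow$(iii). Take $y=x^*$.

(iii)$\Rightarrow$(i). Let $(e_i)$ be a Parseval frame. By \eqref{parseval} with $Y=X^*$, the elements $s_F=\sum_{i\in F}(X_{\zeta,e_i})^*X_{\zeta,e_i}$ of $M$ increase strongly to $s=(X^*X)_{\zeta,\zeta}$, and $s\in M$ by (iii). Every state of $M$ is a vector functional on $H$. So the continuous functions $\varphi\mapsto\varphi(s-s_F)$ decrease pointwise to $0$ on the weak$^*$ compact state space of $M$. By Dini's theorem they do so uniformly, that is, $\|s-s_F\|\to0$.

Now let $(\eta_i)$ be any Bessel family. After scaling, $A=\sum_i\langle\,\cdot\,,\eta_i\rangle\eta_i\leq1$. Adjoining to $(\eta_i)$ the image of an orthonormal basis under $(1-A)^{1/2}$ produces a Parseval frame. The series for $(\eta_i)$ is thus a subseries of a norm convergent one, and it converges in norm by the Cauchy criterion.
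\end{proof}

The main theorem is a formal consequence. Parts (a)--(c) are \cite[Theorems 3.5 and 3.7]{FKV} and the maximality statement drawn from them there.

\begin{theorem}\label{main}
Let $(M,\Gamma)$ be any Hopf-von Neumann algebra.
\begin{enumerate}[\rm(a)]
\item $\WB$ is a unital $C^*$-subalgebra of $M$, and $\Gamma_u$ restricts to a $*$-homomorphism on it.
\item An element $x\in\WAP$ lies in $\WB$ if and only if $x^*x,xx^*\in\WAP$ and
\[
\Gamma_u(x^*x)=\Gamma_u(x)^*\Gamma_u(x),\qquad
\Gamma_u(xx^*)=\Gamma_u(x)\Gamma_u(x)^*.
\]
\item $\WB$ contains every $*$-subalgebra of $M$ which lies in $\WAP$ and on which $\Gamma_u$ is multiplicative.
\item $\WAP$ is a bimodule over $\WB$ under the product of $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be the set of $x\in\WAP$ satisfying condition (ii) of Proposition~\ref{key}. Since $\WAP$ is a closed subspace and $\Gamma_u$ is bounded, linear and unital, $D$ is a closed subspace containing $1$. Let $x,x'\in D$ and $y\in\WAP$. Then $xx'$ and $(yx)x'$ belong to $\WAP$, and
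\[
\Gamma_u(yxx')=\Gamma_u(yx)\Gamma_u(x')=\Gamma_u(y)\Gamma_u(x)\Gamma_u(x')=\Gamma_u(y)\Gamma_u(xx').
\]
So $D$ is an algebra, and $\Gamma_u$ is multiplicative on it. By (i)$\Leftrightarrow$(ii),
\[
\WB=\{x\in D:x^*\in D\},
\]
which proves (a). Part (b) is (i)$\Leftrightarrow$(iii) for $x$ and for $x^*$, and (c) is immediate from (b). Finally, if $x,x^*\in D$ and $y\in\WAP$, then $yx$ and $xy=(y^*x^*)^*$ lie in $\WAP$. This is (d).
\end{proof}

\begin{remark}
The spaces ${\rm WAP}_{{\rm Bessel},\pi}(M_*)$ are defined in \cite{FKV} for every unital representation $\pi$ in which all elements of $M^*$ are vector functionals. Such a $\pi$ extends to a faithful normal representation of $M^{**}$, and the proof of Proposition~\ref{key} applies to it unchanged. Condition (ii) does not mention $\pi$, so all these spaces coincide.
\end{remark}

\begin{remark}
By \eqref{product} and Theorem~\ref{main}(b), an element $x\in\WAP$ lies in $\WB$ exactly when $X^*X,XX^*\in\SC$ for $X=\Gamma_u(x)$. This recovers the description by Daws's separately continuous tensor product in \cite[Proposition 3.9]{FKV}. The two identities in Theorem~\ref{main}(b) cannot be omitted \cite[Example 3.8]{FKV}. In particular, we make no use of \cite[Theorem 3.8]{Danon}, whose converse part is shown in \cite[Remark 3.10]{FKV} to rest on an unjustified step. Lemma~\ref{lift} is applied above only to tensors already known to lie in $\SC$.
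\end{remark}

\begin{remark}
The minimal tensor product $M\otimes M$ sits in $\SC$ as a $C^*$-algebra, and $\Theta$ carries it identically onto its copy in $M\vt M$. By Lemma~\ref{lift} and the preceding remark, $\WB$ contains every $x$ with $\Gamma(x)\in M\otimes M$. For injective $M$ these are the completely almost periodic elements, so Theorem~\ref{main}(d) extends Runde's bimodule theorem \cite[Section 3]{Run}.
\end{remark}

\section{Weakly almost periodic functionals on subhomogeneous Hopf-von Neumann algebras}

In this section $M$ is subhomogeneous: for some $n$, every irreducible representation of the $C^*$-algebra $M$ has dimension at most $n$. The commutative case is $n=1$. We begin with a version of \cite[Lemma 4.1]{FKV}. It uses Rainwater's theorem \cite{Rain}, by which a bounded sequence in a real normed space is weakly null if it tends to $0$ at every extreme point of the dual unit ball. For commutative $M$, dominated convergence serves the same purpose.

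\begin{lemma}\label{compact}
If $M$ is subhomogeneous, $C\subseteq M$ is weakly compact and $\zeta\in H$, then $C\zeta$ is norm compact in $H$.
\end{lemma}

\begin{proof}
By the Eberlein--\v Smulian theorem, it suffices to show that $\|b_k\zeta\|\to0$ for each weakly null sequence $(b_k)$ in $M$. Such a sequence is bounded, and it tends to $0$ in norm in every finite-dimensional representation. Hence $\varphi(b_k^*b_k)\to0$ for every pure state $\varphi$. Up to sign, every extreme point of the dual unit ball of the self-adjoint part of $M$ is a pure state. So $(b_k^*b_k)$ is weakly null, and $\|b_k\zeta\|^2=\omega_{\zeta,\zeta}(b_k^*b_k)\to0$.
\end{proof}

\begin{theorem}\label{subhom}
If $M$ is subhomogeneous, and in particular if $M$ is commutative, then $\WB=\WAP$.
\end{theorem}

\begin{proof}
As $\WAP$ is self-adjoint, it is enough to check the column condition for each $x\in\WAP$. Let $\zeta\in H$, let $(\eta_i)_{i\in I}$ be Bessel, and put $d_i=L_x^{**}(\omega_{\zeta,\eta_i})$. The image $C$ of the closed unit ball of $M^*$ under $R_x^{**}$ is weakly compact, and \eqref{slices} gives $\nu(d_i)=\langle R_x^{**}(\nu)\zeta,\eta_i\rangle$ for $\nu\in M^*$.

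Let $\rho$ run through the irreducible representations of $M$. The matrix entries $a\mapsto\rho(a)_{kl}$ are contractive functionals, and the norm of a positive matrix is at most its trace. Hence, for finite $F\subseteq I$,
\[
\Bigl\|\sum_{i\in F}d_i^*d_i\Bigr\|
\leq\sup_\rho\sum_{k,l}\sum_{i\in F}|\rho(d_i)_{kl}|^2
\leq n^2\sup_{\xi\in C\zeta}\sum_{i\in F}|\langle\xi,\eta_i\rangle|^2.
\]
By Lemma~\ref{compact}, the bounded map $\xi\mapsto(\langle\xi,\eta_i\rangle)_{i\in I}$ sends $C\zeta$ to a compact subset of $\ell^2(I)$. Such a set has uniformly small tails, so $\sum_i d_i^*d_i$ converges in norm. Exchanging $L_x$ and $R_x$ completes the proof.
\end{proof}

With Theorem~\ref{main}(a), this recovers the theorems of Daws \cite{Dawe} and Runde \cite{Run} without factoring through reflexive spaces.

\begin{corollary}
For subhomogeneous $M$, the space $\WAP$ is a unital $C^*$-algebra.
\end{corollary}

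\end{document}
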